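\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\title{Many cliques with few edges and a forbidden tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborti and Chen determined the largest number of cliques of order $t$ in a graph with $m$ edges that avoids a given star. They predicted that similar graphs remain extremal when the star is replaced by an arbitrary tree. We prove this for all but finitely many trees, for every $t\ge3$ and every $m$, and we identify the extremal graphs. In particular, the prediction holds for all trees once $t$ exceeds an absolute constant.
\end{abstract}

\section{Introduction}

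A basic question of generalized Tur\'an theory is how many cliques a graph can have when it avoids a given tree. Write $k_t(G)$ for the number of copies of $K_t$ in $G$. For a forbidden star, Chase \cite{C}, building on work of Gan, Loh, and Sudakov \cite{GLS}, showed that a disjoint union of cliques maximizes $k_t$ among graphs of a given order. Kirsch and Radcliffe \cite{KR} proposed prescribing the number of edges instead. In this setting we ignore isolated vertices.

If nothing is forbidden, the answer comes from the Kruskal--Katona theorem. For $b=\binom r2+s$ with $0\le s<r$, the \emph{colex graph} $L_b$ is obtained from $K_r$ by adding one vertex of degree $s$.

\begin{theorem}[\cite{Ka,Kr}]\label{KK}
A graph with $b$ edges has at most $k_t(L_b)=\binom rt+\binom s{t-1}$ copies of $K_t$.
\end{theorem}

Lov\'asz's form of this theorem \cite[Exercise 13.31]{L1} implies that, for $2\le i\le k$ and $0\le\theta\le1$,
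\begin{equation}\label{Lov}
e(H)\le\theta\binom k2\quad\Longrightarrow\quad k_i(H)\le\theta^{i/2}\binom ki .
\end{equation}
Given $3\le t\le N$, write $m=q\binom N2+b$ with $0\le b<\binom N2$, and put
\[
f(m)=k_t(qK_N\cup L_b).
\]
Chakraborti and Chen settled the conjecture of Kirsch and Radcliffe as follows.

\begin{theorem}[\cite{CC}]\label{CC}
Let $3\le t\le N$. If $G$ has $m$ edges and maximum degree at most $N-1$, then $k_t(G)\le f(m)$. If equality holds, then $G$ contains $qK_N$.
\end{theorem}

The hypothesis says that $G$ avoids the star with $N$ edges. In the last section of \cite{CC}, the authors predict that similar graphs are extremal for every forbidden tree. They later verified this for paths \cite{CC2}. The underlying problem of counting edges, the Erd\H os--S\'os conjecture, was solved in 2026 by GPT-6 Astra; see \cite{RS,W} for the proof.

\begin{theorem}[see \cite{RS,W}]\label{ES}
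A graph of average degree greater than $k-1$ contains every tree with $k$ edges.
\end{theorem}

By an argument of Gerbner, Methuku, and Palmer \cite{GMP}, Theorem~\ref{ES} gives $k_t(G)\le m\binom Nt/\binom N2$ whenever $G$ avoids a tree with $N$ edges. This agrees with $f(m)$ only when $b=0$, and the two can differ by a constant fraction of $\binom Nt$. The version with a prescribed number of vertices was raised by Alon and Shikhelman \cite{AS}, and special cases of it were obtained recently in \cite{CT,ZP,ZY}. Our result is the exact answer to the edge version for every large tree.

\begin{theorem}\label{main}
There is an absolute constant $N_0$ with the following property. Let $T$ be a tree with $N\ge N_0$ edges and let $3\le t\le N$. If $G$ is a $T$-free graph with $m=q\binom N2+b$ edges, where $0\le b<\binom N2$, then
\[
k_t(G)\le k_t(qK_N\cup L_b).
\]
Equality holds if and only if $G=qK_N\cup L$, where $L$ is a $T$-free graph with $b$ edges and $k_t(L)=k_t(L_b)$.
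\end{theorem}

The graph $qK_N\cup L_b$ is $T$-free, so the bound is attained for every $m$. No assumption is made on the shape of $T$, and $t$ may grow with $N$. A $T$-free graph has no $K_t$ with $t>N$, so for $t\ge N_0$ the problem is solved for every tree. Summing over $t$ shows that $qK_N\cup L_b$ also maximizes the total number of cliques of order at least two, which extends \cite{KR2} from stars to all large trees.

In Section 2 we set up a minimum counterexample. Sections 3 and 4 show that it has no almost complete subgraph on about $N$ vertices: the first controls the degrees in such a subgraph, and the second deletes it. Section 5 uses regularity and eigenvalues to show that such a subgraph must exist. Section 6 contains some closing remarks.

\section{Minimum counterexample}

Fix a tree $T$ with $N$ edges, and $3\le t\le N$. We write $\Gamma(v)$ for the neighborhood of $v$ and $k_t(v)$ for the number of copies of $K_t$ containing $v$. We start with the argument of \cite{GMP}.

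\begin{lemma}\label{linear}
If $H$ avoids some tree with $k$ edges, then $k_i(H)\le\frac{|V(H)|}k\binom ki$ for $2\le i\le k$. In particular, $k_t(v)\le\frac{d(v)}{N-1}\binom{N-1}{t-1}$ for every vertex $v$ of a $T$-free graph.
\end{lemma}

\begin{proof}
The case $i=2$ is Theorem~\ref{ES}. Each neighborhood avoids the tree with one leaf removed. Hence, by induction, $i\,k_i(H)\le\frac{2e(H)}{k-1}\binom{k-1}{i-1}\le|V(H)|\binom{k-1}{i-1}$.
\end{proof}

Call a $T$-free graph with $m$ edges a \emph{counterexample} if $m\ge\binom N2$, it has at least $f(m)$ copies of $K_t$, and it contains no $K_N$. Every $K_N$ in a $T$-free graph is a component, since one more edge at it would create $T$. Deleting these components and using Theorem~\ref{KK}, we see that Theorem~\ref{main} holds for a graph unless what remains is a counterexample.

From now on, $G$ is a counterexample with the fewest edges and no isolated vertices, and
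\[
e(G)=m=q\binom N2+\binom r2+s,\qquad q\ge1,\quad 0\le s<r<N.
\]
Thus every $T$-free graph with $m'<m$ edges has at most $f(m')$ copies of $K_t$. It has strictly fewer if $m'\ge\binom N2$ and it contains no $K_N$.

Theorem~\ref{CC}, applied to a disjoint union, shows that $f$ is superadditive: $f(m_1+m_2)\ge f(m_1)+f(m_2)$. The increments of $f$ are
\[
f(i)-f(i-1)=\binom{z_i}{t-2},
\]
where $(z_i)$ consists of the \emph{blocks} $(0),(0,1),\dots,(0,1,\dots,N-2)$, repeated periodically. The next lemma follows \cite{CC}.

\begin{lemma}\label{mindeg}
If $G$ is a minimum counterexample, then $d(v)\ge r$ and $k_t(v)\ge\binom{r-1}{t-1}$ for every vertex $v$.
\end{lemma}

\begin{proof}
The last $r-1$ terms of $z_1,\dots,z_m$ are a permutation of $0,\dots,r-2$. So $f(m)-f(m-d)\ge\binom d{t-1}$ for $d\le r-1$. If $d=d(v)\le r-1$, then $G-v$ has at least $\binom N2$ edges, and minimality gives $k_t(v)>f(m)-f(m-d)\ge\binom d{t-1}$. This is impossible. Therefore $d(v)\ge r$, and $k_t(v)\ge f(m)-f(m-d(v))\ge\binom{r-1}{t-1}$.
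\end{proof}

A theorem of Havet, Reed, Stein, and Wood keeps $r$ away from $N$.

\begin{theorem}[{\cite[Theorem 1.3]{HRSW}}]\label{HRSW}
There is $\gamma>0$ such that, for every $N$, a graph with maximum degree at least $N$ and minimum degree at least $(1-\gamma)N$ contains every tree with $N$ edges.
\end{theorem}

By Theorem~\ref{CC}, the graph $G$ has a vertex of degree at least $N$. Lemma~\ref{mindeg} and Theorem~\ref{HRSW} therefore give
\begin{equation}\label{r}
r<(1-\gamma)N.
\end{equation}
Fix absolute constants with
\[
1/N\ll\eps\ll\eta\ll\alpha\ll\kappa\ll1/t_0\ll\gamma<1/2,
\]
where each is small enough in terms of those to its right. Put $U=\binom{N-2}{t-2}$. For $\theta\le1$ and integers $0\le z\le\theta(N-2)$, we have $\binom z{t-2}\le\theta^{t-2}U$. Also put
\[
g(P)=\int_0^P\big(1-\{y/N\}\big)^{t-2}\,dy,
\]
where $\{\cdot\}$ denotes the fractional part. The function $g$ is increasing and $1$-Lipschitz.

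\begin{lemma}\label{incr}
If $G$ is a minimum counterexample and $0\le P\le3\eps N^2$, then $f(m+P)-f(m)\le(1-\gamma/3)^{t-2}PU$. If $t\le t_0$, then also $f(m+P)-f(m)\le(1-\kappa)g(P)U$.
\end{lemma}

\begin{proof}
By \eqref{r}, the terms $z_{m+1},\dots,z_{m+P}$ are at most $(1-\gamma/2)N$. This gives the first bound.

Since $g(kN+p)=kg(N)+g(p)$, for the second bound it suffices to show that any $p\le N$ consecutive terms among these contribute at most $(1-\kappa)g(p)U$. At most $N-z$ of the $p$ terms are at least $z$. This is clear if all such terms lie in one block, and otherwise $0,\dots,z-1$ occur between two of them. So the $i$-th largest term is at most $\min\{N-i,(1-\gamma/2)N\}$. Now $\sum_{i\le p}(1-i/N)^{t-2}\le g(p)\le p$. At least $\gamma p/5$ of the indices satisfy $i\le\gamma N/4$, and for each of them the cap saves at least $(1-\gamma/4)^{t-2}-(1-\gamma/2)^{t-2}$. As $U=(1+o(1))N^{t-2}/(t-2)!$, the bound follows.
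\end{proof}

The rest of the paper concerns the following objects.

\begin{definition}
A \emph{$\theta$-clique} is a set of at most $N$ vertices that induces a subgraph of minimum degree at least $(1-\theta)N$.
\end{definition}

\section{Embedding the tree in an almost complete subgraph}

In a rooted tree, a \emph{branch at $w$} is the union of the subtrees rooted at some of the children of $w$. A rooted tree with more than $k$ vertices has a branch with between $k$ and $2k$ vertices. To find one, take a deepest vertex with at least $k$ proper descendants and add its subtrees one at a time.

Our first lemma fills an almost complete subgraph with very little waste. Reserving vertices of degree at most two and placing them by Hall's theorem is an idea taken from \cite[Section 4.2]{HRSW}.

\begin{lemma}\label{fill}
Let $A$ be a $2\eta$-clique in some graph and let $v\in A$. Let $W\supseteq A$ be a set of at most $N$ vertices, each with at least $\alpha N/2$ neighbors in $A$. Let $\ell\ge1$, and let $T'$ be a tree with root $x$ in which every vertex has at most $\ell$ leaves among its children. If $|T'|\le|W|-\lfloor\ell/2\rfloor$, then $T'$ embeds in $W$ with $x$ mapped to $v$.
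\end{lemma}

\begin{proof}
If $|T'|\le(1-2\eta)N$, we embed greedily in $A$. So we may assume otherwise, and then $\ell\le5\eta N$. Take a branch $F$, at a vertex $w$, with $\alpha N/20\le|F|\le\alpha N/8$.

If $F$ contains at least $|F|/9$ leaves, let $I$ consist of those that are not children of $w$. Suppose instead that $F$ contains $\lambda<|F|/9$ leaves. Its vertices with exactly one child number at least $|F|-2\lambda$ and form at most $2\lambda$ paths. These contain at least $|F|/9$ disjoint three-vertex paths, and we let $I$ consist of their middle vertices. In both cases $|I|\ge\alpha N/200$. Moreover, $I$ splits into groups of size at most $\ell$ such that the vertices of a group have the same one or two neighbors. These neighbors lie in $F\setminus I$, and different groups have disjoint neighborhoods.

Map $x$ to $v$. Order the other vertices of $T'-I$ so that $w$ (if $w\ne x$) and $F\setminus I$ come first, and each vertex has at most one earlier neighbor other than $x$. Map each in turn to a uniformly random unused vertex of $A\cap\Gamma(v)$ adjacent to the image of that neighbor, if there is one. This never fails, because $|I|>4\eta N$. Call the resulting map $\phi$.

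Say that $u\in W$ \emph{fits} $y\in I$ if $u$ is adjacent to the images of all neighbors of $y$. Fix $u$. Given the earlier choices, each vertex of $F\setminus I$ lands in $\Gamma(u)$ with probability at least $\alpha/4$. So the number of $y$ that $u$ fits stochastically dominates a sum of independent variables, one per group, with total mean at least $\alpha^2|I|/16$. Call $u$ \emph{bad} if it fits fewer than $\alpha^2|I|/32$ vertices. By Hoeffding's inequality, $u$ is bad with probability at most
\[
\exp\Big(-\frac{\alpha^4|I|}{512\,\ell}\Big)<\frac\ell{2N},
\]
where we used $N/\ell\ge1/(5\eta)$. Fix $\phi$ with at most $\lfloor\ell/2\rfloor$ bad vertices.

We can now choose $|I|$ vertices of $W$ that are unused and not bad. Each of them fits at least $4\eta N$ vertices of $I$, and each $y\in I$ is fitted by all but at most $4\eta N$ of them. Hall's theorem completes the embedding.
\end{proof}

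Suppose, for this section and the next, that $G$ has an $\eps$-clique $A_0$. Add to $A_0$ vertices that have at least $(1-\eta)N$ neighbors in $A_0$, until the set has $N$ vertices or no such vertex is left. The result is an $\eta$-clique $A$. Write $|A|=a=N-j$, so that $0\le j\le\eps N$. Then
\begin{equation}\label{gap}
j\ge1\quad\Longrightarrow\quad|\Gamma(u)\cap A|\le(1-\eta/2)N\ \text{ for all }u\notin A.
\end{equation}
The vertices of $A$ may have large degree, but the excess edges can be removed cheaply.

\begin{lemma}\label{trim}
There is a set $D$ of edges leaving $A$ such that $\sigma_v:=N-1-d_{G-D}(v)\ge0$ for all $v\in A$, and such that, with $\sigma=\sum_{v\in A}\sigma_v$, the number of copies of $K_t$ using an edge of $D$ is at most
\[
f(|D|)+10^4(\sigma+j^2)(3\alpha)^{t-2}U.
\]
\end{lemma}

\begin{proof}
Let $A^+\supseteq A$ be the set of vertices with at least $\alpha N$ neighbors in $A$, and put $i=\max\{0,N-|A^+|\}$. Choose $A\subseteq W\subseteq A^+$ with $|W|=N-i$. Let $x$ be a vertex of $T$ adjacent to as many leaves as possible, say $\ell$.

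Case 1: $\ell>2i$. Deleting the leaves at $x$ gives a tree with $N+1-\ell\le|W|-\lfloor\ell/2\rfloor$ vertices. By Lemma~\ref{fill}, it embeds with $x$ at any chosen $v\in A$. If $d(v)\ge N$, the deleted leaves can then be added. So every vertex of $A$ has degree at most $N-1$, and we take $D=\emptyset$.

Case 2: $\ell\le2i$. Here $1\le i\le j$ and $W=A^+$. Let $O=V(G)\setminus A^+$, and let $D$ consist of all edges between $A$ and $O$. Then $\sigma_v\ge i$ for all $v\in A$, so $\sigma\ge iN/2$.

Root $T$ and take a branch $F$, at a vertex $w$, with $6i\le|F|\le12i$. No embedding $\phi$ of $T[F\cup\{w\}]$ sends $w$ into $A$ and at least $3i$ vertices into $O$. Indeed, we would have
\[
|W\setminus\phi(F)|\ge N+2i-|F|\ge|T-F|+\lfloor\ell/2\rfloor,
\]
and Lemma~\ref{fill}, applied to $A\setminus\phi(F)$ and $W\setminus\phi(F)$, would extend $\phi$ to $T$. This has two consequences.

First, for $v\in A$, the graph $G[\Gamma(v)\cap O]$ has no subgraph of minimum degree at least $12i$. Otherwise we could embed $F$ in it and map $w$ to $v$.

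Second, $D$ has no subgraph of minimum degree at least $26i$. Suppose it has one, with sides $A'\subseteq A$ and $O'\subseteq O$. If at least half of $F$ is at odd distance from $w$, embed greedily in this subgraph with $w$ in $A'$. If not, map $w$ to a vertex of $A$ adjacent to at least half of $A'$, map its children in $F$ into $A'$, and continue greedily in the subgraph. Either way, at least half of $F$ lands in $O'$.

So we can order $A\cup O$ so that each vertex has at most $26i$ later neighbors in $D$. For each $v\in A$, we can separately order $\Gamma(v)\cap O$ so that each vertex has at most $12i$ later neighbors in that set. Given a clique $K$ meeting both $A$ and $O$, let $v$ be the first vertex of $K\cap A$, and let $u$ be the first vertex of $K\cap O$ in the order belonging to $v$. Once $u$ and $v$ are fixed, there are at most $12i$ candidates in $O$ for the other vertices of $K$, at most $j$ in $A^+\setminus A$, and at most $\alpha N$ in $A$. If $u$ precedes $v$ in the order on $A\cup O$, then there are at most $26i$ candidates in $A$. At most $26iN$ edges $uv$ of $D$ have $v$ first. So the number of these cliques of order $t$ is at most
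\[
26iN(3\alpha)^{t-2}U+|D|\binom{39j}{t-2}.
\]
Finally, put $z=117j+2$. As $3^{t-2}\ge\binom t2$, we have $\binom zt\ge\binom z2\binom{39j}{t-2}$. Superadditivity gives $f(|D|)\ge\big(|D|-\binom z2\big)\binom{39j}{t-2}$, and the lemma follows.
\end{proof}

\section{Removing an almost complete subgraph}

We now delete $A$ and compare the cliques lost with the edges lost.

\begin{lemma}\label{none}
If $G$ is a minimum counterexample, then $G$ has no $\eps$-clique.
\end{lemma}

\begin{proof}
Suppose it has one, and take $A$, $D$ and $\sigma$ as in Section 3. Degrees and neighborhoods below refer to $G-D$. Let $v\in A$ have $\bar d(v)\le\eta N$ non-neighbors in $A\setminus\{v\}$, and $h(v)$ neighbors outside $A$. Let $\mu$ be the number of missing edges in $A$ and let $c=\sum_{v\in A}h(v)$. Since $A_0$ is an $\eps$-clique, $\mu\le2\eps N^2$. Also
\begin{equation}\label{deg}
h(v)+\sigma_v=j+\bar d(v),\qquad c+\sigma=aj+2\mu\le5\eps N^2.
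\end{equation}
As $G$ has no $K_N$, we have $j+\mu>0$. For $u\notin A$, put $\beta_u=|\Gamma(u)\cap A|/N$, and define
\[
Q=\sigma+N\sum_{u\notin A}\beta_u(1-\beta_u).
\]
If $j\ge1$, then \eqref{gap} gives $Q\ge\eta(\sigma+c)/2\ge\eta aj/2$. Hence $j^2\le\eta Q$ in all cases.

The number of edges of $G-D$ meeting $A$ is $\binom N2-P$, where
\[
P=aj+\binom j2+\mu-c=\sigma+\binom j2-\mu\le3\eps N^2.
\]
Write $\binom Nt-\Lambda$ for the number of copies of $K_t$ in $G-D$ meeting $A$. By minimality and superadditivity, $k_t(G-A)\le f(m+P)-f(|D|)-\binom Nt$. Since $k_t(G)\ge f(m)$, Lemma~\ref{trim} yields
\begin{equation}\label{key}
\Lambda\le f(m+P)-f(m)+2\cdot10^4(3\alpha)^{t-2}QU.
\end{equation}
We show that $\Lambda$ is too large for this to hold.

\smallskip
Case 1: $t>t_0$. For $v\in A$, let $\Gamma(v)$ span $(1-\delta_v)\binom{N-1}2$ edges, so that $0\le\delta_v\le4\eta$. Put $E=N\sum_v\delta_v$. We list three contributions to $\binom{N-1}2\sum_v\delta_v$.
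\begin{itemize}
\item The degree of $v$ contributes $\binom{N-1}2-\binom{d(v)}2\ge\sigma_vN/2$.
\item Each missing edge of $A$ lies in $\Gamma(v)$ for at least $N/2$ vertices $v\in A$.
\item For $u\notin A$, each edge between $A\cap\Gamma(u)$ and $A\setminus\Gamma(u)$ gives a missing edge at $u$ in some $\Gamma(v)$. By \eqref{gap}, there are at least $\frac N3\min\{\beta_uN,a-\beta_uN\}\ge\frac{N^2}6\beta_u(1-\beta_u)$ such edges.
\end{itemize}
Therefore $E\ge\mu+Q/3>0$. By \eqref{Lov},
\[
k_t(v)\le(1-\delta_v)^{(t-1)/2}\binom{N-1}{t-1}\le(1-50\delta_v)\binom{N-1}{t-1}.
\]
With $K$ ranging over copies of $K_t$,
\[
t\Big(\binom Nt-\Lambda\Big)=\sum_{v\in A}\Big(k_t(v)+\sum_{K\ni v}\frac{|K\setminus A|}{|K\cap A|}\Big).
\]
For $h=h(v)$, Vandermonde's identity bounds the inner sum by
\[
\sum_{y=1}^{t-1}\binom hy\binom{N-1-h}{t-1-y}\frac y{t-y}\le\frac h{N-h}\binom{N-1}{t-1}.
\]
By \eqref{deg}, $\frac h{N-h}\le\frac ja+\frac{2\bar d(v)}N$. Summing over $v$, we obtain
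\[
\Lambda\ge\frac{50E-4\mu}{N^2}\binom Nt\ge\frac{EU}{t^2}.
\]
On the other hand, $P\le2Q\le6E$. By Lemma~\ref{incr}, the right side of \eqref{key} is at most $\big(6(1-\gamma/3)^{t-2}+6\cdot10^4(3\alpha)^{t-2}\big)EU$. This is less than $EU/t^2$, a contradiction.

\smallskip
Case 2: $t\le t_0$. Implicit constants now depend only on $t_0$. We bound separately the cliques with zero, one, and at least two vertices outside $A$. Using the Bonferroni inequality for the first kind, we get
\begin{align*}
\binom Nt-\Lambda\le{}&\binom at-\mu\binom{a-2}{t-2}+O\Big(N^{t-3}\sum_v\bar d(v)^2+N^{t-4}\mu^2\Big)\\
&+\binom N{t-1}\sum_u\beta_u^{t-1}+O\Big(N^{t-3}\sum_vh(v)^2\Big).
\end{align*}
Here $\mu^2\le N\sum_v\bar d(v)^2$ and $h(v)\le j+\bar d(v)$. Expanding the binomial coefficients gives
\[
\frac\Lambda U\ge S-O\Big(j^2+\frac1N\sum_v\bar d(v)^2\Big),\qquad\text{where }S=\mu+\frac N{t-1}\Big(j-\sum_u\beta_u^{t-1}\Big).
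\]
Since $\beta_u^{t-1}\le\beta_u^2$, it follows from \eqref{deg} that
\begin{equation}\label{SQ}
(t-1)S\ge Q+(t-3)\mu.
\end{equation}

To bound the error term, let $k\le2c/N$ be the number of vertices $u\notin A$ with $\beta_u>1/2$. Let $h'(v)$ count the other neighbors of $v$ outside $A$. Then $\bar d(v)\le k+h'(v)+\sigma_v$ and $\sum_v(h'(v)+\sigma_v)\le2Q$. Either $\bar d(v)\le2k$, or $\bar d(v)^2\le2\eta N(h'(v)+\sigma_v)$. So $\frac1N\sum_v\bar d(v)^2\le4k^2+4\eta Q$. Combining this with \eqref{key} and \eqref{SQ}, we find that
\begin{equation}\label{key2}
\frac{f(m+P)-f(m)}U\ge(1-O(\alpha))S-O(c^2/N^2).
\end{equation}

Suppose first that $(t-1)S\ge\eta c/2$. Then $S>0$, since otherwise $c=\sigma=0$ and so $j=\mu=0$. Also $c^2/N^2\le5\eps c=O(\eps S/\eta)$. Hence the left side of \eqref{key2} exceeds $(1-\kappa)S$, and in particular $P>0$. By Lemma~\ref{incr}, we reach a contradiction once we show that $g(P)\le S$. Note that $P\le\mu+jN-c$. If $c>jN$, then
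\[
g(P)\le P\le\mu-\frac{c-jN}{t-1}\le S.
\]
If $c\le jN$, convexity gives $\sum_u\beta_u^{t-1}\le\lfloor c/N\rfloor+\{c/N\}^{t-1}$. This says that $g(jN-c)\le S-\mu$, and so $g(P)\le\mu+g(jN-c)\le S$.

Suppose finally that $(t-1)S<\eta c/2$. Then $Q<\eta c/2$. This forces $j=0$, and it forces $\beta_u>1/2$ for some $u$, so that $c>N/2$. Now $c\le2\mu$, and \eqref{SQ} shows that $t=3$. Moreover, $-P=(c-\sigma)/2\ge c/3$. By superadditivity and \eqref{key2},
\[
\Omega(c^{3/2})\le f(-P)\le f(m)-f(m+P)\le O(c^2/N).
\]
Thus $c=\Omega(N^2)$, contrary to \eqref{deg}.
\end{proof}

\section{Finding an almost complete subgraph}

Suppose that there are minimum counterexamples with $N$ arbitrarily large. We work along such a sequence and pass to subsequences freely. By Lemma~\ref{none}, none of these graphs has an $\eps$-clique. Hence none has a set of $(1+o(1))N$ vertices spanning $(1-o(1))\binom N2$ edges, since discarding $o(N)$ vertices of such a set leaves an $\eps$-clique. Let $n=|V(G)|$, and put
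\[
x_v=\frac{d(v)}{N-1},\qquad y_v=k_t(v)\Big/\binom{N-1}{t-1}.
\]
Lemma~\ref{linear} says that $y_v\le x_v$.

\begin{lemma}\label{bounded}
We may assume that $t$ and $q$ are fixed, that $r/N\to\rho\in(0,1)$, and that $n\le\nu N$ for a constant $\nu$.
\end{lemma}

\begin{proof}
Suppose that $t\to\infty$. We have $k_t(G)\ge q\binom Nt>mU/t^2$. Repeatedly deleting edges that lie in fewer than $U/t^2$ copies of $K_t$ therefore leaves a subgraph $H$ with at least one edge. Every edge of $H$ lies in at least $t^{-2/(t-2)}(N-2)=(1-o(1))N$ triangles of $H$. By Theorem~\ref{ES}, some non-isolated vertex of $H$ has degree at most $N-1$ in $H$. Its neighborhood in $H$ is an $\eps$-clique, a contradiction. So $t$ may be taken to be fixed.

Since $k_t(G)\ge q\binom Nt$, we have $\sum_v(x_v-y_v)\le2r^2/(N-1)\le 2r$. If $x_v\le1$, then $y_v\le x_v^2$, and Lemma~\ref{mindeg} gives $x_v-y_v\ge\frac r{N-1}(1-x_v)$. Hence $\sum_v(1-x_v)_+\le2r$, where $z_+=\max\{z,0\}$. Theorem~\ref{ES} gives $qN\le\sum_vx_v\le n$, so $\sum_v|x_v-1|\le4r$.

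If $r=o(qN)$, it follows that some vertex has $x_v\to1$ and $y_v\to1$. By \eqref{Lov}, its neighborhood spans $(1-o(1))\binom N2$ edges, a contradiction. So we may assume that $r=\Omega(qN)$. The lemma now follows from \eqref{r} and $n\le2m/r$.
\end{proof}

We use the regularity lemma and its counting lemma in their usual forms \cite{KS}. Given $1/N\ll\delta\ll\zeta\ll1/\nu$, partition all but at most $\delta n$ vertices of $G$ into \emph{clusters} of equal size $2M$, with all but a $\delta$-fraction of the pairs $\delta$-regular. The number of clusters is at least $1/\delta$ and is bounded in terms of $\delta$. Let $\omega(X,X')$ be the density of $(X,X')$ if this pair is $\delta$-regular with density at least $\zeta$, and let it be $0$ otherwise. Two clusters are \emph{adjacent} if $\omega(X,X')>0$.

Give each cluster measure $2M/N$. We write $|\cS|$ for the measure of a set $\cS$ of clusters, and integrals for the corresponding weighted sums. Put $d_\cS(X)=\int_\cS\omega(X,\cdot)$. Call $\cS$ \emph{covered} if there is an injective partial map $\pi$, sending clusters to adjacent clusters, whose domain and image both contain $\cS$.

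The next lemma is a form of the two-cluster embedding method developed for the Loebl--Koml\'os--S\'os conjecture \cite{AKS,PS,Z}. We include a proof.

\begin{lemma}\label{harmonic}
Let $\zeta\ll\xi\ll1/\nu$. If $\cS$ is covered and $X_0,X_1$ are adjacent, then the harmonic mean of $d_0=d_\cS(X_0)$ and $d_1=d_\cS(X_1)$ is less than $1+\xi$.
\end{lemma}

\begin{proof}
Suppose not, with $d_0\ge d_1$. Then $d_1\ge1/2$. We embed $T$.

\emph{Cutting the tree.} Choose a constant $\tau>0$ with $\tau N\le\delta M$, and root $T$. Repeatedly take a deepest vertex whose remaining subtree has at least $\tau N$ vertices, call it a \emph{seed}, and remove that subtree. Make the root a seed. Then, for each seed whose nearest seed ancestor is at odd distance at least three, make its parent a seed. There are $O(1/\tau)$ seeds. The components of $T$ minus the seeds are the \emph{shrubs}. Each has fewer than $\tau N$ vertices, and all seeds adjacent to it lie in one color class of $T$.

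Let $a_i$ be the total size of the shrubs attached to class $i$, where the classes are named so that $a_0\ge a_1$. Then
\[
\frac{a_0}{d_0}+\frac{a_1}{d_1}\le\frac{a_0+a_1}2\Big(\frac1{d_0}+\frac1{d_1}\Big)\le\frac N{1+\xi}.
\]

\emph{Dividing the host.} Halve each cluster, and pair the first half of $X$ with the second half of $\pi(X)$. Discard pairs meeting $X_0\cup X_1$. The remaining pairs are disjoint and $2\delta$-regular, with density at least $\zeta-\delta$. For a half $C$ of a cluster $X$, put $w_i(C)=\omega(X_i,X)$. Assign each pair independently to class $i$ with probability $a_i/(d_iN)+\xi/5$, or to neither class. By Chebyshev's inequality, some outcome satisfies
\begin{equation}\label{capacity}
\sum_{(C,C')\text{ in class }i}\big(w_i(C)+w_i(C')\big)M\ge a_i+\xi N/20\qquad(i=0,1).
\end{equation}
Call $v\in X_i$ \emph{poor} for $C$ if it has fewer than $(w_i(C)-\delta)M$ neighbors in $C$. Let $X_i^*$ consist of the vertices of $X_i$ that are poor for at most a $\sqrt\delta$-fraction of the halves. By regularity, $|X_i^*|\ge(1-\sqrt\delta)2M$.

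\emph{Embedding.} We embed seeds and shrubs from the root downwards. A seed of class $i$ goes to a vertex of $X_i^*$ with at least $\zeta M$ neighbors in $X_{1-i}^*$. Its parent will have at least $\zeta M$ neighbors in $X_i^*$, so regularity provides such a vertex.

A shrub of class $i$ goes into a pair $(C,C')$ of class $i$. Define the capacities $p=(w_i(C)-\zeta)_+M$ and $p'=(w_i(C')-\zeta)_+M$, where $p\ge p'$. Let $u$ and $u'$ count the used vertices of $C$ and $C'$. We maintain that
\[
|u-u'|\le\tau N\quad\text{or}\quad\min\{u,u'\}\ge p'.
\]
Let $v$ be the image of the seed above the current shrub. By \eqref{capacity}, some pair of class $i$ has $u+u'<p+p'$ and has no side for which $v$ is poor.

If $\min\{u,u'\}<p'$, then $u,u'\le p'+\tau N$. We put the larger color class of the shrub on the less used side. Otherwise $p'\le u,u'<p$, and we put the root of the shrub in $C$. In both cases the invariant is preserved, and each side has at least $\zeta M/2$ unused vertices. The side receiving the root has positive capacity and contains at least $\zeta M/2$ unused neighbors of $v$. On that side we avoid the at most $2\delta M$ vertices with fewer than $\zeta M$ neighbors in $X_i^*$. The parents of the seeds below the shrub all lie on that side.

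All but $2\delta M$ available vertices of each side have at least $\zeta^2M/4$ available neighbors on the other. So the shrub can be embedded greedily, and eventually we obtain a copy of $T$.
\end{proof}

Now let $\delta,\zeta,\xi$ tend to $0$ slowly. Multiplying the measure by a factor $1-o(1)$, we may assume that
\begin{equation}\label{H}
\frac1{d_\cS(X)}+\frac1{d_\cS(X')}\ge2\qquad\text{for covered $\cS$ and adjacent $X,X'$.}
\end{equation}
For a cluster $X_1$, put
\[
d(X_1)=\int\omega(X_1,\cdot),\qquad Y(X_1)=\int\prod_{1\le i<k\le t}\omega(X_i,X_k)\,dX_2\cdots dX_t.
\]
Clearly $Y\le d^{t-1}$. By the counting lemma, all but $o(N)$ vertices $v$ satisfy $x_v=d(X)+o(1)$ and $y_v=Y(X)+o(1)$, where $X$ is the cluster of $v$. Thus
\begin{equation}\label{totals}
\int d=q+\rho^2+o(1),\qquad\int Y\ge q+\rho^t-o(1).
\end{equation}
Also, by Lemmas~\ref{linear} and~\ref{mindeg}, outside a set of measure $o(1)$ we have
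\begin{equation}\label{typical}
\rho^{t-1}-o(1)\le Y\le d+o(1).
\end{equation}
The function $Y^{1/(t-1)}-Y$ is concave on $[\rho^{t-1},1]$. So \eqref{typical} implies
\[
d-Y\ge\frac{\rho-\rho^{t-1}}{1-\rho^{t-1}}(1-Y)_+-o(1).
\]
Integrating and using \eqref{totals}, we obtain
\begin{equation}\label{budget}
\int(1-Y)_+\le\rho-\rho^t+o(1).
\end{equation}
This inequality drives the next two lemmas.

\begin{lemma}\label{cover}
Some covered set contains all clusters except for a set of measure $o(1)$.
\end{lemma}

\begin{proof}
By the defect form of Hall's theorem, it suffices to show that the maximum of $|I|-|\Gamma(I)|$ over sets $I$ of clusters is $o(1)$. Suppose that it is at least a constant $\theta>0$, and let $I$ attain it. Replacing $I$ by $I\setminus\Gamma(I)$, we may assume that $I$ is independent. By maximality and Hall's theorem, $Z=\Gamma(I)$ can be matched to a subset $I'$ of $I$. So $Z\cup I'$ is covered, and $|I'|=|Z|$. For $X\in Z$, put $h(X)=d_{I'}(X)$ and $z(X)=d_Z(X)$. We claim that
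\begin{equation}\label{Iprime}
\int_{I'}Y\le|Z|/t.
\end{equation}

Let $t=3$. Take adjacent $X,X'\in Z$, let $h_0=\min\{h(X),h(X')\}$, and let $z_0$ be the harmonic mean of $z(X)$ and $z(X')$. By \eqref{H} and the concavity of $u\mapsto u/(1+h_0u)$, we have $h_0+z_0\le1$. Hence $h_0\le1/(4z_0)$, and
\[
\int_{I'}Y\le\iint_{Z\times Z}\frac{\omega(X,X')}8\Big(\frac1{z(X)}+\frac1{z(X')}\Big)\le\frac{|Z|}4.
\]

Let $t\ge4$. By \eqref{H}, among $t-1$ pairwise adjacent clusters of $Z$, at least $t-2$ satisfy $h+z\le1$. The smallest value of $h$ among all $t-1$ is at most its average over any $t-2$ of them. Therefore
\[
\int_{I'}Y\le\frac{t-1}{t-2}\int_{h+z\le1}hz^{t-2}\le\frac{|Z|}{t-2}\Big(\frac{t-2}{t-1}\Big)^{t-2}\le\frac{4|Z|}{9(t-2)}\le\frac{|Z|}t.
\]
This proves \eqref{Iprime}.

On $I$ we have $Y\le|Z|^{t-1}$. As $|I|\ge\theta$, \eqref{typical} gives $|Z|\ge\rho-o(1)$. Write $y^{t-1}$ for the average of $Y$ on $I'$. Then $\rho-o(1)\le y\le|Z|$ and $y^{t-1}\le1/t$. The function $y-y^t$ is increasing for $y^{t-1}\le1/t$, so
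\begin{align*}
\int_I(1-Y)_+&\ge|Z|(1-y^{t-1})+\theta(1-|Z|^{t-1})_+\\
&\ge\rho-\rho^t-o(1)+(|Z|-y)(1-1/t)+\theta(1-|Z|^{t-1})_+.
\end{align*}
Since $y$ is bounded away from $1$, the last two terms cannot both be $o(1)$. This contradicts \eqref{budget}.
\end{proof}

The harmonic mean is Lipschitz in each variable. After one more rescaling by $1-o(1)$, Lemma~\ref{cover} and \eqref{H} therefore give
\begin{equation}\label{H2}
\frac1{d(X)}+\frac1{d(X')}\ge2\qquad\text{for all adjacent }X,X'.
\end{equation}
This still allows degrees above $1$, but they do not affect the bound we need on the spectrum.

\begin{lemma}\label{norm}
All eigenvalues of the integral operator with kernel $\omega$ lie in $[-1,1]$.
\end{lemma}

\begin{proof}
Call a cluster $X$ \emph{heavy} if $d(X)>1$. By \eqref{H2}, no two heavy clusters are adjacent. For any other cluster, write $d=h+y$, where $h$ is its weighted degree into the heavy clusters. Fix a heavy $X$ with $d(X)=1+\theta$. We claim that
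\begin{equation}\label{claim}
\int\frac{\omega(X,X')}{1-y(X')}\,dX'\ge1+2\theta.
\end{equation}
A clique contains at most one heavy cluster, so each neighbor of $X$ satisfies
\[
Y\le y^{t-1}+(t-1)y^{t-2}(1-y).
\]
For $t=3$ this gives $1-Y\ge(1-y)^2\ge\frac34-\frac1{4(1-y)}$. For $t\ge4$ it gives $Y\le y^2(3-2y)\le\frac y{1-y}$, and so $1-Y\ge2-\frac1{1-y}$. Integrate these against $\omega(X,\cdot)$. If \eqref{claim} failed, then $\int(1-Y)_+$ would exceed $1/2$ for $t=3$, and would exceed $1$ for $t\ge4$. Both contradict \eqref{budget}, since $\rho-\rho^3<0.39$ and $\rho<1$.

By \eqref{H2}, every neighbor $X'$ of $X$ has $1-d(X')\ge\theta/(1+2\theta)$. So \eqref{claim} gives
\begin{equation}\label{pay}
\int\omega(X,X')\frac{1-d(X')}{1-y(X')}\,dX'\ge d(X)-1.
\end{equation}
For any real function $\psi$ on the clusters,
\[
\|\psi\|^2-\langle\psi,\omega\psi\rangle=\int(1-d)\psi^2+\frac12\iint\omega(X,X')\big(\psi(X)-\psi(X')\big)^2.
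\]
Distribute the term $(1-d(X'))\psi(X')^2$ of each non-heavy $X'$ over its heavy neighbors $X$, in proportion to $\omega(X,X')$. With $p=(1-d(X'))/h(X')$, the pair $X,X'$ then contributes $\omega(X,X')$ times
\[
p\,\psi(X')^2+\big(\psi(X)-\psi(X')\big)^2\ge\frac p{1+p}\psi(X)^2=\frac{1-d(X')}{1-y(X')}\psi(X)^2.
\]
By \eqref{pay}, these contributions outweigh the negative terms at the heavy clusters. So the largest eigenvalue is at most $1$. As $\omega\ge0$, the lemma follows.
\end{proof}

It remains to compare two power sums of the eigenvalues, a familiar device for counting cycles (see \cite{Ri}).

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem fails for arbitrarily large $N$, and take the sequence above. By the compactness theorem for graphons \cite{L2}, we may assume that $\omega$ converges in cut distance to a symmetric $[0,1]$-valued kernel $\omega_\infty$ on a bounded interval. The graphs $G$, with each vertex given measure $1/N$, have the same limit. Subgraph densities and eigenvalues pass to the limit.

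Let $\lambda_i$ be the eigenvalues of $\omega_\infty$. By Lemma~\ref{norm} and \eqref{totals},
\[
|\lambda_i|\le1,\qquad\sum_i\lambda_i^2=\iint\omega_\infty^2\le\iint\omega_\infty=q+\rho^2.
\]
Write $\operatorname{hom}(H)$ for the homomorphism integral of a graph $H$ in $\omega_\infty$. Using \eqref{totals} and the strict convexity of $u\mapsto u^{t/2}$, we get
\[
q+\rho^t\le\operatorname{hom}(K_t)\le\operatorname{hom}(C_t)=\sum_i\lambda_i^t\le q+\rho^t.
\]
So equality holds throughout. Consequently, $\omega_\infty$ is $\{0,1\}$-valued almost everywhere and has exactly $q+1$ nonzero eigenvalues. Of these, $q$ have absolute value $1$, and all are positive if $t$ is odd.

The rank is $q+1$, so almost every row of $\omega_\infty$ is determined by its entries in $q+1$ suitable columns. Hence $\omega_\infty$ is a step function, described by a finite $0$--$1$ matrix. We claim that whenever the entries $(i,j)$ and $(j,k)$ equal $1$, so does $(i,k)$; here $i=k$ is allowed. For odd $t$, this holds because the matrix is positive semidefinite. For even $t$, it follows by applying $\operatorname{hom}(K_t)=\operatorname{hom}(C_t)$ to the closed walk $i,j,k,j,\dots,k,j$.

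Thus $\omega_\infty$ is a disjoint union of complete blocks, and its nonzero eigenvalues are the measures of these blocks. As $q\ge1$, one block has measure $1$. So $G$ has a set of $(1+o(1))N$ vertices spanning $(1-o(1))\binom N2$ edges. It therefore has an $\eps$-clique, contradicting Lemma~\ref{none}.
\end{proof}

\section{Concluding remarks}

We have not proved the prediction of \cite{CC} in full. Theorem~\ref{main} leaves out the trees with fewer than $N_0$ edges, apart from the stars and paths treated in \cite{CC,CC2}. The compactness argument also gives no explicit value of $N_0$. We expect the theorem to hold for every tree.

Trees cannot be replaced by all connected graphs of treewidth two. For even $N\ge6$, delete a perfect matching from $K_{N+2}$. Each of the remaining $m=N(N+2)/2$ edges lies in exactly $N-2$ triangles, so this graph avoids the $(N+1)$-vertex book $K_{1,1,N-1}$. It has $m(N-2)/3$ triangles, which is more than $f(m)$ because $\binom N2$ does not divide $m$. It would be interesting to know for which $t$ the bound $f(m)$ survives when a book is forbidden.

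\end{document}
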